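\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}

\title{A short proof of a subcubic chromatic bound\\ for $(P_2\cup P_3)$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen proved that every $(P_2\cup P_3)$-free graph with clique number $k$ has
chromatic number $O(k^3\ln\ln k/\ln k)$, using entropy, local occupancy and a
multiscale colouring. We give a short, self-contained proof that needs only the
pigeonhole principle and linearity of expectation. One further paragraph
improves the bound to $O(k^3(\ln\ln k)^3/(\ln k)^2)$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. A graph is \emph{$(P_2\cup P_3)$-free} if no five
vertices induce the disjoint union of an edge and a three-vertex path. Extending
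an argument of Wagon~\cite{W}, Bharathi and Choudum~\cite{BC} proved that such a
graph $G$ with clique number $k$ satisfies $\chi(G)\le\binom{k+2}{3}$.
Chen~\cite[Theorem~1.1]{C} recently improved this to
\begin{equation}\label{eq:chen}
  \chi(G)=O\!\left(k^3\,\frac{\ln\ln k}{\ln k}\right).
\end{equation}
To our knowledge, this is the best previous asymptotic bound, and Chen's is its
only previous proof. That proof derives an independent-set estimate from
Shearer's entropy method~\cite{S} and the local occupancy theorem of Davies,
Kang, Pirot and Sereni~\cite{DKPS}. It combines this with an average-degree
estimate and with bounds on component sizes at a sequence of dyadic scales, and
then sums the costs of a greedy colouring over those scales.

We give an elementary proof of \eqref{eq:chen}, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $G$ be a $(P_2\cup P_3)$-free graph with clique number $k$. If $t\ge2$ is an
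integer with $t^{3t}\le k$, then $\chi(G)\le 44k^3/t$. In particular,
$\chi(G)\le 264\,k^3\ln\ln k/\ln k$ for all sufficiently large $k$.
\end{theorem}

The new idea is to sort vertices by their \emph{number} of nonneighbours in a
maximum clique. Vertices with more than $t$ nonneighbours are coloured by the
pigeonhole principle. After one cleaning step (Lemma~\ref{lem:clean}), the
others are so few that each can have its own colour, because otherwise a random
exchange would enlarge the clique (Lemma~\ref{lem:exchange}). This replaces the
entropy inequality, the occupancy theorem, the average-degree estimate and the
multiscale colouring. No external result is used.

The same lemmas also give a new bound, which saves almost a second factor of
$\ln k$.

\begin{theorem}\label{thm:strong}
Every $(P_2\cup P_3)$-free graph $G$ with clique number $k\ge3$ satisfies
\[
  \chi(G)=O\!\left(k^3\,\frac{(\ln\ln k)^3}{(\ln k)^2}\right).
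\]
\end{theorem}

The observations in Lemma~\ref{lem:cells} come from \cite{W,BC} and
\cite[Lemma~2.1]{C}. Lemma~\ref{lem:clean} is a one-scale version of
\cite[Lemmas~6.1 and~6.2]{C}. Our proof of it uses the same five-vertex
configuration as \cite[Lemma~5.2]{C}, with a greedy choice in place of the edge
count and the Caro--Wei inequality. Lemma~\ref{lem:exchange} is the main new
ingredient, and its proof is an instance of the standard deletion
method~\cite[Chapter~3]{AS}. We do not optimise constants, and the explicit
cubic bounds in~\cite{C} remain better for small $k$.

\section{Proof of Theorem~\ref{thm:main}}

Let $G$ be $(P_2\cup P_3)$-free, and fix a maximum clique $A$, with $|A|=k$.
Fix integers $m,t\ge2$ with
\[
  m^{3t}\le k.
\]
For Theorem~\ref{thm:main} we shall take $m=t$. We identify vertex sets with the
subgraphs they induce.

For $v\notin A$, let $S(v)$ be the set of nonneighbours of $v$ in $A$. It is
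nonempty because $A$ is maximum. Call $v$ \emph{light} if $|S(v)|\le t$, and
\emph{heavy} otherwise. For distinct $a,b\in A$, put
\[
  C_{ab}=\{v\notin A: a,b\in S(v)\},\qquad
  W_a=\bigcup_{b\in A\setminus\{a\}}C_{ab}.
\]
We call the sets $C_{ab}$ \emph{cells}. Different cells may overlap.

\begin{lemma}\label{lem:cells}
\leavevmode
\begin{enumerate}
\item[(i)] The vertices of $G$ that lie in no cell can be coloured with $k$
colours.
\item[(ii)] Every component of a cell is a clique. In particular, each cell can
be coloured with $k$ colours.
\item[(iii)] A vertex $v\in W_a\setminus C_{ab}$ has at most one nonneighbour in
any clique contained in $C_{ab}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Give colour $a$ to the vertex $a\in A$ and to every $v$ with $S(v)=\{a\}$.
Two adjacent vertices of colour $a$ would extend $A\setminus\{a\}$ to a clique
of size $k+1$.

(ii) An induced $P_3$ in $C_{ab}$ would form an induced $P_2\cup P_3$ with the
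edge $ab$.

(iii) The path $v\,b\,a$ is induced. Two adjacent nonneighbours of $v$ in
$C_{ab}$ would form an induced $P_2\cup P_3$ with it.
\end{proof}

We first spend a few colours to bound the number of components in each cell.

\begin{lemma}[Cleaning]\label{lem:clean}
For each $a\in A$ there is a set $U_a\subseteq W_a$ such that
$\chi(W_a\setminus U_a)\le 3k^2/m$ and every $U_a\cap C_{ab}$ has fewer than
$4m$ components.
\end{lemma}

\begin{proof}
Put $s=\lfloor 2k/m\rfloor+1$, so that $ms>2k$ and $s\ge4m$. Start with $R=W_a$.
As long as some $R\cap C_{ab}$ has at least $4m$ components of size at least
$s$, delete that whole cell from $R$.

We claim that fewer than $m$ cells are deleted. Given this, colour the deleted
cells with at most $mk\le k^2/m$ colours. For the final set $R$ and each $b$,
use $s-1\le 2k/m$ new colours on the components of $R\cap C_{ab}$ of size less
than $s$. The set $U_a$ of uncoloured vertices of $W_a$ is then as required.

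Suppose the claim is false. In round $i$, for $1\le i\le m$, take $s$ vertices
from each of $4m$ of the large components found. Call these $s$-cliques
\emph{blocks}, and let $X_i$ be their union. The sets $X_i$ are disjoint. If
$i<j$, then $X_j$ avoids the cell deleted in round $i$. So by
Lemma~\ref{lem:cells}(iii), each vertex of $X_j$ has at most one nonneighbour in
each block of $X_i$.

Fix $i<j$. For $z\in X_j$, let $D(z)$ be its set of nonneighbours in $X_i$, and
choose $v\in X_j$ with $|D(v)|$ maximum. Then
\begin{equation}\label{eq:two}
  |D(z)\setminus D(v)|\le2
  \quad\text{for every $z\in X_j$ outside the block of $v$.}
\end{equation}
Indeed, suppose that $D(z)\setminus D(v)$ contains three vertices. By the choice
of $v$, there is some $u\in D(v)\setminus D(z)$. The three vertices lie in
different blocks, so two of them, say $x$ and $y$, lie outside the block of $u$.
Now the edge $uz$ and the path $x\,v\,y$ induce $P_2\cup P_3$. This proves
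\eqref{eq:two}. Mark the vertices of $D(v)$ in $X_i$ and the vertices of the
block of $v$ in $X_j$. Each of these two sets has at most $s$ vertices.

Do this for every pair $i<j$, and let $Y_i$ be the set of unmarked vertices of
$X_i$. Then $|Y_i|\ge 4ms-(m-1)s>3ms$. By \eqref{eq:two}, each vertex of $Y_j$
has at most two nonneighbours in $Y_i$ whenever $i<j$.

We now build a clique greedily from $Y_m,Y_{m-1},\dots,Y_1$, in this order. When
we reach $Y_i$, the current clique has at most $k$ vertices. Hence at least
$|Y_i|-2k>2ms$ vertices of $Y_i$ are adjacent to all of it. One of the $4m$
blocks contains more than $s/2$ of these vertices, and we add them to the
clique. The final clique has more than $ms/2>k$ vertices, a contradiction.
\end{proof}

\begin{lemma}[Exchange]\label{lem:exchange}
Each $U_a$ contains at most $40k^2/m$ light vertices.
\end{lemma}

\begin{proof}
Let $L$ be the set of light vertices in $U_a$. Put $p=m^{-3}$ and $q=1/(4mk)$,
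so that $4mp\le1$ and $p^t\ge 1/k\ge q$.

Independently for each $b\in A\setminus\{a\}$, choose at most one component of
$U_a\cap C_{ab}$, in such a way that each component has probability exactly $p$
of being chosen. This is possible because there are fewer than $4m$ components.
Let $B$ consist of $a$ and all $b$ for which a component is chosen. Then
\[
  \E|B|\le 1+4mpk\le 5k/m^2 .
\]

Call $v\in L$ \emph{eligible} if, for every $b\in S(v)\setminus\{a\}$, the
component of $U_a\cap C_{ab}$ containing $v$ is chosen for $b$. This has
probability $p_v=p^{|S(v)|-1}\ge q$. Put each eligible $v$ into a set $T$ with
probability $q/p_v$, using an independent coin for each vertex. Then every
$v\in L$ lies in $T$ with probability exactly $q$. Moreover, every $v\in T$ has
$S(v)\subseteq B$, and so is adjacent to all of $A\setminus B$.

We count the nonedges in $T$. Let $u,v\in L$ be distinct and nonadjacent.
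\begin{itemize}
\item If $S(u)\cap S(v)$ contains some $b\ne a$, then $u$ and $v$ lie in
different components of $U_a\cap C_{ab}$, by Lemma~\ref{lem:cells}(ii). So they
are never both in $T$.
\item Otherwise the events $u\in T$ and $v\in T$ depend on disjoint sets of
random choices, so both occur with probability $q^2$.
\end{itemize}
For a fixed $v$, every $u$ of the second kind lies in a cell $C_{ab}$ that does
not contain $v$. By Lemma~\ref{lem:cells}(iii), each component of
$U_a\cap C_{ab}$ contains at most one such $u$. So there are at most $4mk=1/q$
of them in all. Hence the expected number of nonedges in $T$ is at most
$\frac12|L|\cdot q^{-1}\cdot q^2=q|L|/2$.

Delete one end of each nonedge from $T$. This leaves a clique $K$ with
$\E|K|\ge q|L|/2$. Since $K\cup(A\setminus B)$ is a clique and $A$ is maximum,
we always have $|K|\le|B|$. Taking expectations gives $q|L|/2\le5k/m^2$, that
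is, $|L|\le40k^2/m$.
\end{proof}

Colour the vertices in no cell by Lemma~\ref{lem:cells}(i). For each $a\in A$,
use new colours on $W_a\setminus U_a$ as in Lemma~\ref{lem:clean}, and give each
light vertex of $U_a$ its own colour. A vertex that receives several colours
keeps any one of them. Only heavy vertices can remain uncoloured, and by
Lemma~\ref{lem:exchange} the number of colours used is at most
\begin{equation}\label{eq:light}
  k+43k^3/m .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=t$. Partition $A$ into $t$ parts of size at most $\lceil k/t\rceil$. At
most $k^2/(2t)$ pairs $\{a,b\}$ lie within a part. A heavy vertex has two
nonneighbours in the same part, so it lies in the cell of one of these pairs. By
Lemma~\ref{lem:cells}(ii), the heavy vertices can therefore be coloured with at
most $k^3/(2t)$ colours. Adding \eqref{eq:light} gives
\[
  \chi(G)\le k+\frac{43k^3}{t}+\frac{k^3}{2t}\le\frac{44k^3}{t}.
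\]
For the last assertion, take $t=\lfloor \ln k/(3\ln\ln k)\rfloor$. For large $k$
we have $2\le t\le\ln k$, so $t^{3t}\le k$, and also $t\ge\ln k/(6\ln\ln k)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}

By Lemma~\ref{lem:cells}, $\chi(G)\le k+k\binom k2$, so we may assume that $k$
is large. Take
\[
  m=\lceil(\ln k)^2\rceil,\qquad
  t=\left\lfloor\frac{\ln k}{3\ln m}\right\rfloor,\qquad
  \theta=\frac{4\ln m}{t^2}.
\]
Then $m,t\ge2$, $m^{3t}\le k$ and $\theta\le1$. Start with the partial colouring
counted in \eqref{eq:light}. Every uncoloured vertex lies in some $U_a$, and
each $U_a$ is covered by at most $4mk$ cliques. So at most $4mk^3$ vertices are
uncoloured. Each of them is heavy, and hence lies in $C_{ab}$ for at least
$\binom{t+1}{2}\ge t^2/2$ pairs $\{a,b\}$.

Select each pair $\{a,b\}\subseteq A$ independently with probability $\theta$,
and colour the cell of each selected pair with $k$ new colours. A given vertex
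remains uncoloured with probability at most $e^{-\theta t^2/2}=m^{-2}$. Give
each remaining vertex its own colour. The expected number of new colours is at
most $\theta k^3/2+4k^3/m$, and so
\[
  \chi(G)\le k+\frac{47k^3}{m}+\frac{2k^3\ln m}{t^2}
  =O\!\left(k^3\,\frac{(\ln\ln k)^3}{(\ln k)^2}\right).
\]
This proves Theorem~\ref{thm:strong}.\qed

\end{document}
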